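# A short proof of the asymptotic formula for sparse connected 3-uniform hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the formula of Sato and Wormald for the number of connected 3-uniform hypergraphs with $N$ labelled vertices and $N/2+R$ edges. The proof works whenever $R\to\infty$ and $R=o(N)$. A 3-uniform tree has an odd number of vertices, so requiring every component to have even order excludes trees. An alternating sum counts such hypergraphs exactly, with a factor 2 for each component. Two inequalities then determine the number of connected hypergraphs, for both parities of $N$.

## 1 Introduction

The asymptotic number of connected graphs with given numbers of vertices and edges was found by Bender, Canfield and McKay [3], following work of Wright [13]. For $k$-uniform hypergraphs with $N$ vertices and $N/(k-1)+R$ edges, the answer was obtained one range at a time. Karoński and Łuczak [7] treated $R=o(\ln N/\ln\ln N)$, Andriamampianina and Ravelomanana [1] treated $R=o(N^{1/3})$, and Behrisch, Coja-Oghlan and Kang [2] treated $R=\Theta(N)$.

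We know of two proofs in the intermediate range. Sato and Wormald [12] dealt with $k=3$, $R=o(N)$ and $R=\omega(N^{1/3}\ln^2N)$. They extended the method of Pittel and Wormald [10], using a configuration model for kernels, a connectivity theorem for that model, and an optimisation and Laplace summation in four variables. Independently, Bollobás and Riordan [4] covered every fixed $k$ and all $R\to\infty$ with $R=o(N)$. They derived a bivariate local limit theorem for the giant component by applying two smoothing arguments to their central limit theorem [5].

In this paper we give a much shorter proof for $k=3$, valid for all $R\to\infty$ with $R=o(N)$. The formula and this range are known, and the contribution is the proof. It uses no earlier result about hypergraphs, and its only contour estimate is in one variable.

Several ingredients are classical. Weighted multigraphs are used as in [6, 9]. The decomposition in Lemma 6.2 and the recurrence in Section 8 go back to Wright [13]; see [1, 7, 8] for hypergraph versions. Wright's recurrence is also the basis of [3]. The plan of counting a class without tree components, and then showing that one component carries all the excess, appears in [9, 10]. Imposing parity conditions by a signed sum over vertex subsets is an old device, used for example by Read [11]. What we believe to be new is the use of parity to remove the trees (Theorem 7.1), and the squeezing argument that recovers the connected count (Section 9).

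## 2 Main result

Let $C(N,M)$ be the number of connected 3-uniform hypergraphs on $[N]$ with $M$ edges.

**Theorem 2.1.** *Let $M=N/2+R$ be an integer, where $R\to\infty$ and $R=o(N)$. Then*

$$C(N,M)\sim\sqrt{\frac{3}{\pi N}}\left(\frac Ne\right)^{N}\left(\frac{e^{\mu}}{\mu}\right)^{N/2}\left(\frac{N^2}{2e^2\lambda\xi}\right)^{R},$$

*where $\xi=\tanh(\lambda/2)$, $\mu=2\lambda/(e^{2\lambda}-1)$, and $\lambda$ is the unique positive solution of*

$$\lambda\,\frac{e^{2\lambda}+e^{\lambda}+1}{e^{2\lambda}-1}=\frac{3M}{N}.\tag{1}$$

Equation (1) can be written in the forms

$$\frac{6M}{N}=\lambda\coth\frac\lambda2+\lambda\coth\lambda=\frac\lambda\xi+\lambda+\mu=\frac{\lambda(3+\xi^2)}{2\xi}.\tag{2}$$

The function $t\coth t$ increases from $1$ to $\infty$ on $(0,\infty)$, and it equals $1+t^2/3+O(t^4)$ near $0$. Hence $\lambda$ exists and is unique, and

$$\lambda^2\sim 12R/N\to0,\qquad \xi\sim\lambda/2.\tag{3}$$

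## 3 Relation to the formula of Sato and Wormald

The main theorem of [12] states that $C(N,M)\sim\sqrt{3/(\pi N)}\,\exp\big(N\phi(\check n^*)+N\ln N-N\big)$. Here $\lambda$ is given by (1), $\check n^*=(e^{2\lambda}-1-2\lambda)/(e^{2\lambda}-1)$, and

$$\begin{aligned}\phi(t)={}&-\frac{1-t}{2}\ln(1-t)+\frac{1-t}{2}-\frac t2\ln2+\frac t2\ln\frac{e^{2\lambda}-1}{\lambda}\\&+\frac RN\left(2\ln N-\ln2-2+\ln\frac{e^\lambda+1}{\lambda(e^\lambda-1)}\right).\end{aligned}$$

At $t=\check n^*=1-\mu$, the first line equals $(\mu-\ln\mu)/2$ and the second equals $(R/N)\ln\big(N^2/(2e^2\lambda\xi)\big)$. So the two formulae are identical, and Theorem 2.1 contains the theorem of [12].

## 4 Basic definitions

A *multigraph* with $n$ vertices and $m$ edges is a map $[m]\times[3]\to[n]$. Thus its edges are labelled, and each has three *slots* filled by vertices. Its *incidence graph* has a *node* for each vertex and each edge, and a *link* for each slot, joining the edge to the vertex in that slot. Components and cycles are those of the incidence graph.

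The *order* of a multigraph is $n$. Its *excess* is $\ell=2m-n$, the number of links minus the number of nodes. A connected multigraph has $\ell\ge-1$, and it is a *tree* if $\ell=-1$. In Theorem 2.1 the excess is $2R$.

A multigraph is *simple* if its edges are distinct sets of three vertices. Each 3-uniform hypergraph with $m$ edges corresponds to $m!\,6^m$ simple multigraphs. We give every multigraph the *weight* $1/(n!\,m!\,6^m)$, so that the usual product and exponential formulae for labelled structures apply.

Let $c(n,m)$ be the total weight of the connected multigraphs with $n$ vertices and $m$ edges. Define

$$W_\ell(z)=\sum_{2m-n=\ell}c(n,m)z^n,\qquad \theta=z\frac{\partial}{\partial z},\qquad T=\theta W_{-1},\qquad P=\frac1{1-T^2},$$

and

$$b(n,m)=[z^n]\,PW_{2m-n}.$$

All series in $z$ are formal, and $\preceq$ denotes coefficientwise inequality.

Call a multigraph *even* if all its components have even order. Let $a(n,m)$ be the total weight of the even multigraphs with $n$ vertices and $m$ edges, where a multigraph with $\kappa$ components is counted $2^\kappa$ times.

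## 5 Overview of proof

The proof has four steps.

1. Wright's decomposition gives $c(N,M)\le(1+o(1))\lambda\, b(N,M)$ (Section 6).
2. We find $a(n,m)$ exactly, and deduce the asymptotic value of $b(n,m)$ for even $n$ (Section 7).
3. Keeping a few terms of Wright's recurrence gives a lower bound for $c(N,M)$ in terms of $b(N-1,M-1)$ (Section 8).
4. Alternating Steps 1 and 3 gives a chain of inequalities between two consecutive even orders. By Step 2 its two ends agree asymptotically, which determines every term in between. It remains to check that almost all connected multigraphs are simple (Section 9).

## 6 Counting forests and cores

Consider a connected multigraph of excess $\ell\ge1$. Let $\Gamma$ be the 2-core of its incidence graph, obtained by repeatedly deleting nodes of degree 1. The *core* of the multigraph consists of the edges whose nodes lie in $\Gamma$, together with all their vertices. An edge of degree 2 in $\Gamma$ has one *pendant* vertex, which lies outside $\Gamma$ and in no other core edge. The core is connected and has excess $\ell$. The multigraph is obtained from it in a unique way by attaching a rooted tree at each vertex.

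The aim of this section is the following bound.

**Proposition 6.1.** *Let $\ell=2m-n\ge1$, and let $X$ be the order of the core of a uniformly random connected multigraph with $n\ge1$ vertices and $m$ edges. Then*

$$\mathbb E X\le 6\ell\,\frac{b(n,m)}{c(n,m)}\qquad\text{and}\qquad c(n,m)\le\sqrt{\frac{6\ell}{n}}\;b(n,m).$$

We begin with forests. The series $T$ counts rooted trees. An edge at the root carries two rooted trees, so $T=ze^{T^2/2}$. It follows that $\theta T=PT$ and

$$\theta(T^jP^k)=\big(j+2k(P-1)\big)\,T^jP^{k+1}.\tag{4}$$

For $j\ge1$, Lagrange inversion gives $[z^n]T^j=(j/n)[t^{n-j}]e^{nt^2/2}$. Since $\theta T^j=jPT^j$, we have

$$[z^n]PT^j=\frac nj\,[z^n]T^j=\frac{(n/2)^s}{s!}\qquad\text{if } n=j+2s,\ s\in\{0,1,\dots\},\tag{5}$$

and both coefficients vanish otherwise.

**Lemma 6.2.** *For $\ell\ge1$, the series $W_\ell$ is a nonnegative linear combination of the series $T^jP^k$ with $\ell<k\le3\ell$ and $1\le j\le2k$.*

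*Proof.* The graph $\Gamma$ is connected and is not a cycle. So it is a union of, say, $k$ paths (possibly closed) whose ends have degree at least 3 and whose internal nodes have degree 2. There are $k-\ell\ge1$ nodes of degree at least 3. Summing their degrees gives $2k\ge3(k-\ell)$, so $\ell<k\le3\ell$.

Call a core *reduced* if each path has at most one internal node. Such a node accounts for one vertex of the core, either itself or its pendant vertex. Hence a reduced core has order $j\le(k-\ell)+k\le2k$.

Give each path a direction, which counts each core $2^k$ times. Vertices and edges alternate along a path. So every directed core arises in a unique way from a directed reduced core by inserting a sequence of blocks at the start of each path. A block consists of an edge, a vertex on the path and a pendant vertex. The slots of its edge can be assigned in $3!$ ways, so a block has generating function $z^2$.

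The generating function of cores of excess $\ell$ is therefore a nonnegative combination of the series $z^j(1-z^2)^{-k}$. Attaching rooted trees replaces $z$ by $T$. ∎

*Proof of Proposition 6.1.* Write $W_\ell=\sum_j g_jT^j$, where $g_j$ is the total weight of the cores of order $j$ and excess $\ell$. Put $b=b(n,m)$ and $c=c(n,m)$. Then $\mathbb P(X=j)=g_j[z^n]T^j/c$, so (5) gives $\mathbb E(n/X)=b/c$.

By (4), we have $P^{-1}\theta(T^jP^k)\preceq2k\,T^jP^{k+1}$ whenever $j\le2k$. Lemma 6.2 now gives

$$\sum_j jg_jT^j=P^{-1}\theta W_\ell\preceq6\ell\,PW_\ell,$$

so $\mathbb EX\le6\ell b/c$. Finally, the Cauchy–Schwarz inequality gives $n\le\mathbb EX\cdot\mathbb E(n/X)\le6\ell(b/c)^2$. ∎

## 7 Counting even multigraphs

From now on we write $h=n/2$ and $r=m-n/2$.

### 7.1 An exact formula

**Theorem 7.1.** *For even $n\ge2$ and $r\ge0$,*

$$a(n,m)=\frac{h^{m+2r}}{m!}\,[y^r]H(y),\qquad\text{where}\quad H(y)=\Big(1+\frac y3\Big)^m\prod_{j=1}^h\Big(1-\frac{j^2y}{h^2}\Big)^{-1}.$$

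*Proof.* For a fixed multigraph, sum $(-1)^{|S|}$ over the sets $S\subseteq[n]$ that are unions of components. The result is the product of $1+(-1)^{|V|}$ over the vertex sets $V$ of the components. This is $2^\kappa$ for an even multigraph with $\kappa$ components, and $0$ for any other multigraph.

A given set of size $h-j$ is a union of components in exactly

$$\big((h-j)^3+(h+j)^3\big)^m=(6h)^m(j^2+h^2/3)^m$$

multigraphs. Changing the order of summation, we obtain

$$a(n,m)=\frac{h^m}{m!}\sum_{j=-h}^h\frac{(-1)^{h-j}\,(j^2+h^2/3)^m}{(h-j)!\,(h+j)!}.$$

The summands are the residues of the rational function

$$\frac{(s^2+h^2/3)^m}{\prod_{j=-h}^h(s-j)}=s^{2r-1}H(h^2/s^2).$$

Their sum is the coefficient of $s^{-1}$ in the expansion at infinity, which is $h^{2r}[y^r]H(y)$. ∎

Every component of an even multigraph has even excess, and hence nonnegative excess. So the even multigraphs of excess 0, counted as in $a(n,m)$, have generating function $e^{2W_0}$. Theorem 7.1 gives $a(2h,h)=h^h/h!$. By (5), this is also the coefficient of $z^{2h}$ in $1+PT^2=P$. Thus

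$$e^{2W_0}=P.\tag{6}$$

### 7.2 Asymptotics

Put $x=\xi^2$, so that $x\sim3R/N$ by (3), and let

$$I=-\int_0^1\ln(1-xt^2)\,dt=2-\frac\lambda\xi-\ln(1-\xi^2).$$

These quantities depend only on $N$ and $M$, and both tend to 0. For $n$ of either parity, define

$$\alpha(n,m)=\frac{h^{m+2r}}{m!}\Big(1+\frac x3\Big)^m e^{hI}x^{-r}.$$

**Proposition 7.2.** *If $(n,m)=(N+d,M+d)$, where $|d|\le2$ and $n$ is even, then*

$$2b(n,m)\sim a(n,m)\sim\frac{\alpha(n,m)}{\sqrt{2\pi R}}.$$

*Proof.* We first estimate $a$. For every positive integer $h$, comparing a monotone sum with its integral gives

$$e^{hI}\le\prod_{j=1}^h\Big(1-\frac{j^2x}{h^2}\Big)^{-1}\le\frac{e^{hI}}{1-x}.\tag{7}$$

Since $H$ has nonnegative coefficients, $[y^r]H\le H(x)x^{-r}$. Hence

$$a(n',m')\le\frac{\alpha(n',m')}{1-x}\qquad\text{for all even }n'\ge2\text{ and all }m'\ge n'/2.\tag{8}$$

Now take $(n,m)$ as in the statement. Another comparison with an integral, followed by the last form of (2), gives

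$$\frac{xH'(x)}{H(x)}=\frac{mx}{3+x}+\sum_{j=1}^h\frac{j^2x}{h^2-j^2x}=\frac{Mx}{3+x}+\frac N2\Big(\frac{\lambda}{2\xi}-1\Big)+O(x)=R+O(x).$$

Write $\ln H(y)=\sum_{k\ge1}\eta_ky^k$. Then $|k\eta_k|\le m+h$, so $\sum_{k\ge2}k^2|\eta_k|x^k=O(Nx^2)=o(R)$. In particular $\eta_1x\sim R$. Since $r=R+O(1)$, we have, uniformly for $|t|\le\pi$,

$$\begin{aligned}\ln\frac{H(xe^{it})}{H(x)}-irt&=\sum_{k\ge1}\eta_kx^k(e^{ikt}-1-ikt)+O(|t|)\\&=R(e^{it}-1-it)+o(Rt^2)+O(|t|).\end{aligned}$$

Put $t=\tau/\sqrt R$. The exponential of this expression tends to $e^{-\tau^2/2}$ for fixed $\tau$. It is $O(e^{-\tau^2/10})$ throughout the range, because $1-\cos t\ge2t^2/\pi^2$. Cauchy's formula and dominated convergence give $[y^r]H\sim H(x)x^{-r}/\sqrt{2\pi R}$. Together with (7), this proves the estimate for $a(n,m)$.

We next compare $a$ with $2b$. By (6), the even multigraphs with exactly one component of positive excess contribute $2b(n,m)$ to $a(n,m)$. Each of the others has a component whose excess is positive and at most half the total. Distinguishing such a component gives

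$$0\le a(n,m)-2b(n,m)\le\sum 2c(n_1,m_1)\,a(n_2,m_2).\tag{9}$$

Here the sum is over $n_1+n_2=n$ and $m_1+m_2=m$, where $n_1,n_2$ are positive and even and the integers $r_i=m_i-n_i/2$ satisfy $1\le r_1\le r_2$. The left inequality in (9) holds for every even order and positive excess. So Proposition 6.1 gives

$$2c(n_1,m_1)\le\sqrt{12r_1/n_1}\;a(n_1,m_1).$$

With $p=n_1/n$ and $q=n_2/n$, the definition of $\alpha$ gives

$$\frac{\alpha(n_1,m_1)\,\alpha(n_2,m_2)}{\alpha(n,m)}=\binom m{m_1}p^{m_1}q^{m_2}\cdot p^{2r_1}q^{2r_2}.$$

As a function of $p$, the binomial probability on the right is largest at $p=m_1/m$. By Stirling's formula it is therefore $O\big(\sqrt{m/(m_1m_2)}\big)$. This is $O(1/\sqrt{npq})$, since $m_i\ge n_i/2$ and $m=O(n)$. By (8), each term of the sum in (9), divided by $\alpha(n,m)$, is thus at most a constant times

$$\frac{\sqrt{r_1}}{n}\,p^{2r_1-1}q^{2r_2-1/2}\le\frac{\sqrt{r_1}}n\,p^{r_1}q^{r_2}\le\frac{\sqrt{r_1}}n\binom r{r_1}^{-1}.$$

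There are fewer than $n$ choices of $n_1$. Also $\sum_{1\le r_1\le r/2}\sqrt{r_1}\binom r{r_1}^{-1}=O(1/r)$, since each term with $r_1\ge3$ is $O(r^{-5/2})$. Hence

$$a(n,m)-2b(n,m)=O\big(\alpha(n,m)/R\big)=o\big(a(n,m)\big).\qquad∎$$

## 8 Comparing consecutive excesses

We now prove a lower bound for $c$. It also links the two parities of $n$.

**Proposition 8.1.** *If $n\ge1$ and $\ell=2m-n\ge1$, then*

$$c(n+1,m+1)+\frac{\ell+1}{n+1}\,b(n+1,m+1)\ge\sqrt e\,n\left(\frac{\ell}{\ell+1}\,b(n,m)-c(n,m)\right).$$

*Proof.* Let $W=\sum c(n,m)z^nw^m$. The generating function of all multigraphs is $e^W=\sum_n e^{wn^3/6}z^n/n!$, which satisfies $6\,\partial_we^W=\theta^3e^W$. This gives Wright's recurrence,

$$6\,\partial_wW=(\theta W)^3+3\,\theta W\,\theta^2W+\theta^3W.$$

Take the terms of excess $\ell-1$ and set $w=1$. The left side becomes $3(\theta+\ell+1)W_{\ell+1}$. Every term on the right is nonnegative. From $(\theta W)^3$ keep the products whose factors have excesses $-1,-1,\ell+1$ or $-1,0,\ell$, in any order. From $3\,\theta W\,\theta^2W$ keep those with excesses $-1,\ell$, in either order. With $Y=T\,\theta W_\ell$, we obtain

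$$(\theta+\ell+1)W_{\ell+1}\succeq T^2\,\theta W_{\ell+1}+2Y\,\theta W_0+\theta Y.$$

Subtract $T^2\,\theta W_{\ell+1}$ and multiply by $P$. Since $\theta P=2P\,\theta W_0$ by (6), the result is

$$\theta W_{\ell+1}+(\ell+1)PW_{\ell+1}\succeq\theta(PY).$$

So the left side in the proposition is at least $[z^{n+1}]PT\,\theta W_\ell$.

To remove the factor $T$, note that for $1\le j\le n$,

$$\Big(1+\frac1n\Big)^{(n-j)/2}\ge\exp\frac{n-j}{2(n+1)}\ge\exp\Big(\frac12-\frac jn\Big)\ge\sqrt e\,\Big(1-\frac jn\Big).$$

By (5), it follows that $[z^{n+1}]PT^{j+1}\ge\sqrt e\,[z^n](P-1)T^j$ for all $j\ge1$. Since $\theta W_\ell$ is a power series in $T$ with nonnegative coefficients and no constant term,

$$[z^{n+1}]PT\,\theta W_\ell\ge\sqrt e\,\big([z^n]P\,\theta W_\ell-n\,c(n,m)\big).$$

Finally, (4) gives $P\,\theta(T^jP^k)\succeq\frac k{k+1}\,\theta(T^jP^{k+1})$. By Lemma 6.2, we have $P\,\theta W_\ell\succeq\frac\ell{\ell+1}\,\theta(PW_\ell)$, and so $[z^n]P\,\theta W_\ell\ge\frac\ell{\ell+1}\,n\,b(n,m)$. ∎

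## 9 Combining the estimates

We first count connected multigraphs, and then show that almost all of them are simple.

**Proposition 9.1.** *For $N$ of either parity,*

$$c(N,M)\sim\lambda\,b(N,M)\sim\frac{\lambda\,\alpha(N,M)}{2\sqrt{2\pi R}}.$$

*Proof.* We may assume that the parity of $N$ is fixed. For $-2\le d\le1$, let $\alpha_d,b_d,c_d$ be the values of $\alpha,b,c$ at $(N+d,M+d)$, and put

$$\beta_d=2\sqrt{2\pi R}\;\frac{b_d}{\alpha_d},\qquad\gamma_d=2\sqrt{2\pi R}\;\frac{c_d}{\lambda\alpha_d}.$$

Let $-1\le d\le1$ and $(n,m)=(N+d-1,M+d-1)$. By the definition of $\alpha$ and (3),

$$\frac{\alpha_d}{\alpha_{d-1}}=\frac{(h+1/2)^2}{m+1}\Big(1+\frac1n\Big)^{m+2r}\,\frac{(1+x/3)\,e^{I/2}}{\xi}\sim\frac{\sqrt e\,N}{\lambda}.$$

Proposition 6.1 and (3) give $c_d\le(1+o(1))\lambda b_d$ and $c_{d-1}=o(b_{d-1})$. Proposition 8.1 then gives $c_d+O(\lambda^2)b_d\ge(1-o(1))\sqrt e\,Nb_{d-1}$. Dividing by $\lambda\alpha_d$, we obtain

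$$(1-o(1))\,\beta_{d-1}\le\gamma_d+o(1)\,\beta_d\le(1+o(1))\,\beta_d.\tag{10}$$

By Proposition 7.2, $\beta_d\to1$ whenever $N+d$ is even.

- If $N$ is even, then $\beta_{-2},\beta_0\to1$, and (10) with $d=-1$ gives $\beta_{-1}\ge1-o(1)$.
- If $N$ is odd, then $\beta_{-1},\beta_1\to1$, and (10) with $d=1$ gives $\beta_0\le1+o(1)$.

In both cases, (10) with $d=0$ forces $\beta_0\to1$ and $\gamma_0\to1$. ∎

**Lemma 9.2.** *A uniformly random connected multigraph with $N$ vertices and $M$ edges is simple with probability $1-o(1)$.*

*Proof.* Call a slot *removable* if the incidence graph stays connected when its link is deleted. This event is determined by the values of the other slots. Given values for which it holds, the slot is uniform on $[N]$, so it agrees with another slot of its edge with probability at most $2/N$.

If an edge repeats a vertex, the slots involved are removable. So the probability that some edge repeats a vertex is at most $2/N$ times the expected number of removable slots. The link of a removable slot lies on a cycle, so the slot belongs to one of the $X/2+R$ edges of the core. By Propositions 6.1 and 9.1 and (3), $\mathbb EX=O(R/\lambda)=o(N)$. This probability is therefore $o(1)$.

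Similarly, if two edges have the same vertex set, deleting one of them leaves a connected multigraph on $[N]$. Given that the other $M-1$ edges connect $[N]$, an edge is uniform on $[N]^3$. So the probability that two edges consist of the same three vertices is at most $M\cdot6M/N^3=o(1)$. ∎

*Proof of Theorem 2.1.* By Lemma 9.2, Proposition 9.1 and (3),

$$C(N,M)\sim N!\,c(N,M)\sim\sqrt{\frac{3}{2\pi N}}\;N!\,\alpha(N,M).$$

By (2), we have $(N/2)(1+x/3)=2\xi M/\lambda$, so

$$\alpha(N,M)=\frac{M^M}{M!}\Big(\frac{2\xi}{\lambda}\Big)^M\Big(\frac N{2\xi}\Big)^{2R}e^{NI/2}.$$

Stirling's formula, with $M=N/2+R\sim N/2$, now gives

$$C(N,M)\sim\sqrt{\frac3{\pi N}}\left(\frac Ne\right)^N\left(\frac{2\xi\,e^{3-\lambda/\xi}}{\lambda(1-\xi^2)}\right)^{N/2}\left(\frac{eN^2}{2\lambda\xi}\right)^R.$$

We have $2\xi/(1-\xi^2)=\sinh\lambda=\lambda e^{-\lambda}/\mu$, and (2) gives $3-\lambda/\xi-\lambda=\mu-6R/N$. Hence the factor with exponent $N/2$ equals $(e^\mu/\mu)^{N/2}e^{-3R}$, and the theorem follows. ∎

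## Glossary

| Symbol | Meaning |
|---|---|
| $N,\ M,\ R$ | the parameters of Theorem 2.1, with $R=M-N/2$ |
| $\lambda,\ \xi,\ \mu,\ x$ | the solution of (1), $\tanh(\lambda/2)$, $2\lambda/(e^{2\lambda}-1)$ and $\xi^2$ |
| $n,\ m,\ \ell$ | order, number of edges and excess $2m-n$ of a multigraph |
| $h,\ r$ | $n/2$ and $m-n/2$ |
| $W_\ell,\ T$ | generating functions of connected multigraphs of excess $\ell$ and of rooted trees |
| $P$ | $1/(1-T^2)=e^{2W_0}$ |
| $a(n,m)$ | weight of the even multigraphs, with a factor 2 for each component |
| $b(n,m),\ c(n,m)$ | $[z^n]PW_\ell$ and $[z^n]W_\ell$ |
| $\alpha(n,m)$ | the exponential part of $a(n,m)$, defined in Section 7.2 |
| $X$ | order of the core of a random connected multigraph |
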